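# Concentration effects on depinning: a complete staircase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the depinning force of an infinite harmonic chain on a $C^4$ periodic substrate changes only through jumps at rational concentrations. As a function of the mean spacing it has bounded variation, and its set of values has dimension less than one. For almost every applied force, the pinned spacings in a period form finitely many intervals with rational ends. No assumption is made on the strength of the coupling.

---

The Frenkel–Kontorova chain, a row of particles joined by springs and placed on a periodic substrate, is a basic model of dislocations, adsorbed layers and dry friction. Aubry's work [1] showed that its resistance to sliding depends on the arithmetic of the concentration $\theta$, the number of particles per well. Laroche, Dauxois and Peyrard [2] made this dependence visible by tilting a chain of cylinders on a corrugated track. They found lower critical angles at $\theta=2/3$ and $3/4$ than at $\theta=1$ and $1/2$, and interpreted them as the first levels of a hierarchy of depinning thresholds.

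The rigorous theory of this hierarchy describes the threshold $F_d$ near a given mean spacing $\omega=1/\theta$. Qin and Wang proved continuity at irrational spacings [3]. Wang, Miao, Wang and Qin obtained Hölder continuity at Diophantine ones [4]. Near a rational, one has $|F_d(\omega)-F_d(p/q+)|\le C|q\omega-p|$ for $\omega>p/q$ [5], the analogue of Mather's estimate for the Peierls barrier [6]. Baesens and MacKay identified the one-sided limits $F_d(p/q\pm)$ with depinning thresholds of discommensurations, and showed that they are generically smaller than $F_d(p/q)$ [7].

These results do not decide whether the jumps have a finite sum, or whether $F_d$ also has a continuously varying part. Aubry's completeness conjecture asks a similar question about another function, the ground-state spacing against the chemical potential. Shi and Xue recently proved it under a uniform hyperbolicity assumption [8].

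This paper has two aims. The main one is to show that the rational jumps account for the whole dependence of $F_d$ on the concentration, for every $C^4$ substrate and without hyperbolicity or genericity assumptions. The other is to improve the local estimates. At the golden mean, bounds linear in $|q\omega-p|$ give the Hölder exponent $1/2$, and we obtain $9/10$.

## I. A brief account of the depinning hierarchy

Take the substrate period and the spring constant equal to 1. Let the potential $V$ be 1-periodic and $C^4$. Put $f=V'$ and $\Lambda=1+\sup|f'''|$. By periodicity, $\Lambda$ also bounds $f$, $f'$ and $f''$. Throughout, $c$ and $C$ denote positive constants depending only on $\Lambda$.

The restoring force on particle $n$ of a configuration $y=(y_n)_{n\in\mathbb Z}$ is
$$R_n(y)=f(y_n)+2y_n-y_{n+1}-y_{n-1}.$$
An equilibrium under the applied force $F$ satisfies $R_n(y)=F$ for all $n$. A configuration is *ordered* if each translate $(y_{n+j}+k)_n$, with $j,k\in\mathbb Z$, is either everywhere $\ge y$ or everywhere $\le y$. It then has a mean spacing $\omega$, and $|y_{n+j}-y_n-j\omega|\le1$.

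The *depinning force* $F_d(\omega)\ge0$ is the largest force at which an ordered equilibrium of spacing $\omega$ exists. It is even, 1-periodic and at most $\max f$. It is upper semicontinuous, because limits of ordered equilibria are ordered equilibria.

At integer spacing the chain behaves like one particle, and $F_d=\max f$. A slightly different spacing introduces widely separated kinks, which may move under a smaller force. The same can happen near each rational spacing, so the jumps of $F_d$ may be dense.

We use two published facts.

* **(A)** [9, 10] Let $\omega=p/q$. At $F=F_d(\omega)$ there is an equilibrium with $x_{n+q}=x_n+p$. For $F>F_d(\omega)$, the equations $\dot y_n=F-R_n(y)$ have a sliding solution $y_n(t)=X(n\omega+vt)$, with $v>0$, $X$ increasing and $X(\xi+1)=X(\xi)+1$.
* **(B)** [3] $F_d$ is continuous at every irrational.

Let $N(\varepsilon)$ be the largest number of disjoint closed intervals $[\omega',\omega]\subset[0,1]$ with $|F_d(\omega)-F_d(\omega')|>\varepsilon$.

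**Theorem 1.** *With $\gamma=1-1/4000$,*
$$N(\varepsilon)\le C\varepsilon^{-\gamma}\qquad\text{for all }\varepsilon>0.\tag{1}$$
*Consequently:*

*(a) $F_d$ has bounded variation on $[0,1]$ and is a pure jump function. In particular $F_d'=0$ almost everywhere, and for irrational $\omega_1<\omega_2$,*
$$F_d(\omega_2)-F_d(\omega_1)=\sum_{\omega_1<p/q<\omega_2}\big[F_d(p/q+)-F_d(p/q-)\big].$$
*The $\kappa$-th powers of the jumps $F_d(p/q)-F_d(p/q\pm)$ are summable over $[0,1]$ for every $\kappa>\gamma$.*

*(b) The closure $\Sigma$ of the set of values of $F_d$ has upper box dimension at most $\gamma$, and hence measure zero.*

*(c) For each force $F\ge0$ outside $\Sigma$, the pinned set $\{\omega\in[0,1]:F_d(\omega)\ge F\}$ is a finite union of closed intervals with rational ends, some possibly reduced to points. It is locally constant in $F$.*

**Theorem 2.** *Let $a/b<a'/b'$ be Farey neighbours, that is, $a'b-ab'=1$. For all $\omega,\omega'$ strictly between them,*
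$$|F_d(\omega)-F_d(\omega')|\le C\min(b,b')^{-9/5}.$$
*In particular, $F_d$ is Hölder continuous with exponent $9/10$ at every badly approximable number.*

The mechanism is as follows. If $F_d$ changes by $\varepsilon$ over a very short interval of spacings, a force margin $\varepsilon$ cannot hold an additional kink. This forces the chain to be soft over long stretches. The deformations allowed by the margin then fill an area much larger than $\varepsilon$ in the plane of pairs $(y_n,y_{n+1})$. Different intervals of spacings give disjoint regions, so there are few such intervals.

## II. Proof

We first describe the comparison tools, then the consequences of a missing kink, and finally the area count. Comparison of configurations follows Angenent [11], and the search for small gaps between translates follows Mather [6]. The logarithmic estimate in Lemma 5 is of Moser's type [12]. The area count is in the spirit of the resonance partition of MacKay, Meiss and Percival [13].

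A *circle map* will mean an increasing homeomorphism of $\mathbb R$ commuting with the unit translation. If $g$ has rotation number $\omega$ and $b\omega>a$, then $g^b(\xi)>\xi+a$ for all $\xi$. The same holds with both inequalities reversed.

**Lemma 1.** *For $\omega=p/q$ in lowest terms there is a circle map $g$ with $g^q=\mathrm{id}+p$ and*
$$f(\xi)+2\xi-g(\xi)-g^{-1}(\xi)\le F_d(\omega).\tag{2}$$
*One orbit $x$ of $g$ is an equilibrium at $F_d(\omega)$. It is stable: for finitely supported $\phi$,*
$$\sum_n\big[(\phi_{n+1}-\phi_n)^2+f'(x_n)\phi_n^2\big]\ge0.\tag{3}$$

*Proof.* For $F>F_d(\omega)$ take the sliding solution in (A). Its velocities are nonnegative and $q$-periodic in $n$. They solve a discrete heat equation on $\mathbb Z/q\mathbb Z$ with potential bounded by $\Lambda$. The entries of its time-one propagator lie between positive constants depending only on $q$ and $\Lambda$. Hence the velocities are positive, with ratios bounded independently of $F$ and $t$.

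The maps $g_F(X(\xi))=X(\xi+\omega)$ are therefore uniformly bi-Lipschitz. They satisfy $g_F^q=\mathrm{id}+p$, and (2) with $F$ on the right. A subsequential limit as $F\downarrow F_d(\omega)$ gives $g$.

Let $x$ be the periodic equilibrium in (A), and let $y$ be the highest orbit of $g$ with $y\le x$. They touch at some site $n$. Since $R_n(y)\le R_n(x)$, they also touch at $n\pm1$, and so $y=x$.

Finally, as $t\downarrow0$ along a subsequence, $(x_n-g^n(x_0-t))/t$ tends to a positive periodic sequence $e_n$. By (2), $(2+f'(x_n))e_n\ge e_{n+1}+e_{n-1}$. Multiply by $\phi_n^2/e_n$, sum, and use $\phi_n^2e_{n+1}/e_n+\phi_{n+1}^2e_n/e_{n+1}\ge2\phi_n\phi_{n+1}$. This gives (3). ∎

For any configuration $y$, (2) implies
$$y_{n+1}-g(y_n)\le g^{-1}(y_n)-y_{n-1}-\big[R_n(y)-F_d(\omega)\big].\tag{4}$$
This gives a *one-way rule*: if $R_n(y)\ge F_d(\omega)$ and $y_n\le g(y_{n-1})$, then $y_{n+1}\le g(y_n)$.

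**The setting.** For Lemmas 2–5, fix rationals $\omega'<\omega=p/q$ and $\varepsilon>0$ with
$$F:=F_d(\omega)\ge F_d(\omega')+\varepsilon.$$
Let $g$ and $x$ be given by Lemma 1 for $\omega$, and let $h$ be the circle map for $\omega'$. Fix integers $a$ and $b\ge1$ with
$$a/b<\omega',\qquad \delta:=b\omega-a<1.$$

The translate $z_n=x_{n+b}-a$ is another stable equilibrium. The gaps $d_n=z_n-x_n$ lie in $(0,1)$, are $q$-periodic, and have mean $\delta$. Subtracting the equilibrium equations gives
$$d_{n\pm1}\le(2+\Lambda)d_n.\tag{5}$$

**Lemma 2.** *Suppose $R(y)\ge F-\varepsilon$ at all sites, and $y_n=x_n$ for all large $n$. Then, for every $n$,*
$$y_{n+1}>h(y_n),\qquad y_{n+b}-a>y_n.\tag{6}$$
*Moreover $x_{n+1}>h(x_n+\varepsilon)$ and $d_n>\varepsilon$.*

*Proof.* If $y_{n+1}\le h(y_n)$ once, the one-way rule makes this persist. The spacing of $y$ at $+\infty$ would then be at most $\omega'$, which is false. This proves the first inequality, and $h^b>\mathrm{id}+a$ gives the second.

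Now apply (4) to $x$ and $h$ at site $n+1$. The left side is positive, so $h^{-1}(x_{n+1})>x_n+\varepsilon$. Hence $x_{n+b}>h^b(x_n+\varepsilon)>x_n+\varepsilon+a$. ∎

By (6), no configuration with $R(y)\ge F-\varepsilon$ can equal $z$ for $n\le A$ and equal $x$ for $n\ge A+b$. This is the missing kink.

**A coordinate adapted to the gaps.** Place site $n$ at the point $\tau_n$ of a real axis, where
$$\tau_{n+1}-\tau_n=\frac1{d_nd_{n+1}}.$$
These edge lengths lie between $1$ and $\varepsilon^{-2}$. Write $y_n=x_n+s_nd_n$ and interpolate $s$ affinely in $\tau$. Let $\mathcal Ds_n$ be the jump of its slope at $\tau_n$. Direct substitution gives
$$d_n\big[R_n(y)-F\big]=P_n(s_n)-\mathcal Ds_n,\tag{7}$$
where
$$P_n(s)=d_n\big[f(x_n+sd_n)-(1-s)f(x_n)-sf(z_n)\big].$$
In divided differences, $P_n(s)=-d_n^3s(1-s)f[x_n,z_n,x_n+sd_n]$. Put $\beta_n=P_n'(0)$ and $\nu_n=\Lambda d_n^4$. Then
$$|P_n(s)-\beta_ns(1-s)|\le\nu_ns^2|1-s|.\tag{8}$$

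Let $\mu$, $\beta$ and $\nu$ be the measures with atoms $d_n$, $\beta_n$ and $\nu_n$ at $\tau_n$. For compactly supported Lipschitz $\chi$, define
$$\mathcal H(\chi)=\int\chi'^2\,d\tau+\int\chi^2\,d\beta.$$
Apply (3) with $\phi_n=d_n\chi(\tau_n)$, first to $x$ and then to $z$. The resulting forms have potentials $P_n'(0)$ and $P_n'(1)$. By (8), $P_n'(1)\le-\beta_n+\nu_n$. Since affine interpolation minimizes $\int\chi'^2$, we obtain
$$-\int\chi'^2\le\int\chi^2d\beta\le\int\chi'^2+\int\chi^2d\nu.\tag{9}$$
Thus the stability of both equilibria controls $\beta$, which has order $d^3$, up to an error of order $d^4$.

A *window* is an interval $I=[\tau_A,\tau_{A+L}]$ with $1\le L\le b$. The mean of $\mu(I)$ over $A$ is $(L+1)\delta$.

If an interval of length $T$ and $\mu$-mass $M$ contains $j+1$ sites, Hölder's inequality over its $j$ edges gives
$$j^3\le\Big(\sum\sqrt{d_nd_{n+1}}\Big)^2\sum\frac1{d_nd_{n+1}}\le M^2T.\tag{10}$$

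**Lemma 3.** *Let $C_0=2000$ and $0<T_1\le T_2$. Suppose $[t-C_0T_2,\,t+T_1]$ lies in a window, and*
$$\nu([t-C_0T_2,t])\le\frac1{C_0T_2},\qquad \nu((t,t+T_1])\le\frac1{T_1}.$$
*Then $B=[t-T_2,t]$ satisfies $\varepsilon\mu(B)\le5/\sqrt{T_1T_2}$.*

*Proof.* Assume the contrary. Call the sites in $(t-C_0T_2,t]$ free. Set $s=1$ at the sites to their left and $s=0$ at those to their right. Choose the free values in $[0,1]$ to minimize
$$\frac12\int s'^2+\sum_{n\ \mathrm{free}}\int_0^{s_n}P_n+\varepsilon\int_Bs\,d\mu.$$

*The minimizer is positive at all free sites.* At a free site with $s_n<1$, minimality gives $P_n(s_n)-\mathcal Ds_n\ge-\varepsilon d_n$. Wherever $s_n=1$, this inequality is automatic. If $s$ vanished at a free site, we could replace it by zero to the right of that site, and the inequality would hold everywhere. By (7), this would be the kink excluded by Lemma 2.

All free values can therefore be decreased, and minimality gives
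$$\mathcal Ds_n\ge P_n(s_n)+\varepsilon d_n\mathbf 1_B(\tau_n).\tag{11}$$
This also holds at the sites to the right of $t$, where $s_n=0$.

*The minimizer is less than $1/2$ to the right of $t-3T_2$.* Take the ramp that falls linearly from 1 at $t-C_0T_2$ to 0 at $t-T_2$, and let $\bar s$ interpolate its values at the sites. Define $\alpha:[0,1]\to[0,\pi/2]$ by $\sin^2\alpha(s)=3s^2-2s^3$. Then
$$\Big(\frac{d\alpha}{ds}\Big)^2=\frac9{3+4s(1-s)}\le3-3s(1-s).$$

The functions $\chi=\sin\alpha(s)\cos\alpha(\bar s)$ and $\tilde\chi=\cos\alpha(s)\sin\alpha(\bar s)$ have compact support and vanish at the sites that are not free. They are two components of the tensor product of two unit vectors, so
$$\chi'^2+\tilde\chi'^2\le(\alpha\circ s)'^2+(\alpha\circ\bar s)'^2.$$
By (8) and then (9),
$$\begin{aligned}
\sum_{n\ \mathrm{free}}\int_{\bar s_n}^{s_n}P_n
&\ge\frac16\int(\chi^2-\tilde\chi^2)\,d\beta-\frac1{6C_0T_2}\\
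&\ge-\frac12\int[1-s(1-s)]s'^2-\frac12\int\bar s'^2-\frac1{3C_0T_2}.
\end{aligned}$$
Comparison of $s$ with $\bar s$ now yields
$$\frac12\int s(1-s)s'^2+\varepsilon\int_Bs\,d\mu\le\int\bar s'^2+\frac1{3C_0T_2}\le\frac1{1000\,T_2}.$$

Since $\varepsilon\mu(B)>5/T_2$, we have $s<1/4$ somewhere in $B$. A passage between $1/4$ and $1/2$ within a length $3T_2$ would contribute at least $1/(512T_2)$ to the first term. Hence $s<1/2$ on $[t-3T_2,t]$. To the right of $t$, $s$ is nonincreasing.

*Linearization.* On $[t-3T_2,\infty)$ put $\rho=s/(1-s)\in[0,1]$. By convexity, $\rho''\ge s''/(1-s)^2$ as measures. Together with (8) and (11), this gives
$$-\rho''+\rho\beta\le\nu|_{\mathrm{free}}-\varepsilon\mu|_B.$$

Take two piecewise affine cutoffs. The first, $\chi_1$, equals 1 on $B$ and vanishes outside $[t-2T_2,t+T_1]$. The second, $\chi_2$, rises from 0 at $t-3T_2$ to 1 at $t-2T_2$ and stays 1 afterwards. Inequality (9) gives $\mathcal H(\chi_1)\le6/T_1$. Integration by parts gives
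$$\mathcal H(\chi_2\rho)=\int\chi_2^2\rho\,(-\rho''+\rho\beta)+\int\rho^2\chi_2'^2\le\frac2{T_2},$$
and, for the associated bilinear form,
$$\mathcal H(\chi_2\rho,\chi_1)\le\frac1{T_2}-\varepsilon\mu(B).$$
Since $\mathcal H\ge0$, the Cauchy–Schwarz inequality implies $\varepsilon\mu(B)\le(1+\sqrt{12})/\sqrt{T_1T_2}$. This is a contradiction. ∎

**Lemma 4.** *Let $c_0=1/(96C_0(C_0+1))$. Let $E$ be an open interval in a window, with $\Lambda d_n^3\le c_0\varepsilon$ at all its sites. Then every closed interval $B\subset E$ with $\operatorname{dist}(B,\partial E)\ge|B|/4$ satisfies*
$$|B|\,\mu(B)\le C/\varepsilon,\qquad |B|\,\nu(B)\le C.$$

*Proof.* For $t\in E$, let $T(t)$ be the least $T$ with $\varepsilon T\mu([t-T,t])\ge6$. Put
$$\lambda=\inf_{t\in E}\frac{T(t)}{\operatorname{dist}(t,\partial E)}.$$
This is positive because $\mu$ is locally finite.

Suppose $\lambda<1/(4C_0)$, and choose $t$ with $T:=T(t)<2\lambda\operatorname{dist}(t,\partial E)$. Each $t'\in[t-C_0T,t+T]$ is at least half as far from $\partial E$ as $t$. Thus $T(t')>T/4$, and so $\mu([t'-T/4,t'])<24/(\varepsilon T)$. Covering by $4(C_0+1)$ such intervals and using $\nu\le c_0\varepsilon\mu$, we get
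$$\nu([t-C_0T,t+T])\le\frac1{C_0T}.$$
Lemma 3 with $T_1=T_2=T$ now contradicts the definition of $T(t)$.

Hence $\lambda\ge1/(4C_0)$. Dividing $B$ into $17C_0$ equal parts proves the first bound, and $\nu\le c_0\varepsilon\mu$ gives the second. ∎

The *pieces* of an open interval $E$ are the closed subintervals lying at distances between $T$ and $2T$ from one of its ends, for $T=|E|/4,|E|/8,\dots$ They cover $E$.

**Proof of Theorem 2.** By (B) and evenness, it suffices to treat rationals $\omega'<\omega$ with $\varepsilon=F_d(\omega)-F_d(\omega')>0$. Put $q_0=\min(b,b')$. The setting above applies, with $\delta<1/b'\le1/q_0$.

Let $m=(c_0\varepsilon/\Lambda)^{1/3}\le1$. If $mq_0<2$, then $\varepsilon\le Cq_0^{-3}$ and we are done. Otherwise some window with $\lfloor mq_0\rfloor$ sites has mass at most $m$, and Lemma 4 applies to its interior.

By (10), a piece of length $T$ contains at most
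$$1+C\min(m^2T,\ \varepsilon^{-2}T^{-1})^{1/3}$$
sites. A piece containing a site has $1/2\le T\le C\varepsilon^{-2}$, because edges have length at least 1 and $d_n>\varepsilon$. Summing over the dyadic values of $T$ gives
$$mq_0\le C(1+|\log\varepsilon|)+C(m/\varepsilon)^{1/3}\le C\varepsilon^{-2/9}.$$
Therefore $\varepsilon\le Cq_0^{-9/5}$.

For a badly approximable number, consecutive convergents have comparable denominators. They enclose a neighbourhood of that number with radius of order $q_0^{-2}$. This gives the exponent $9/10$. ∎

**The area of the allowed deformations.** Return to the general setting. Let $S_n$ be the set of pairs $(y_n,y_{n+1})$ taken from configurations with the following properties:

* $x-d\le y\le x$, and $y_k=x_k$ both for $k\le n-b$ and for all large $k$;
* $R_k(y)\ge F$ for $k\le n$, and $R_k(y)\ge F-\varepsilon$ for all $k$.

This set is a countable union of compact sets. We write $|S_n|$ for its area. The one-way rule and Lemma 2 show that its points satisfy
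$$h(y_n)<y_{n+1}\le g(y_n),\qquad x_{n-b}+a<y_n\le x_n.\tag{12}$$

**Lemma 5.** *Let $J$ be a closed interval whose $T$-neighbourhood $J^+$ lies in a window. Put $Y=|J^+|/T$, and let $D$ be the distance to the complement of $J^+$. Suppose $\int D\,d\nu\le C$. Let $n$ be a site in $J$, and let $M$ be the sum of $d_k$ over the sites $k>n$ in $J$. Then*
$$|S_n|\ge cY^{-24}\min(\varepsilon^2M^2T,\ 1/T).$$

*Proof.* We may assume $M>0$. Solve $r''=r(\beta+\nu)$, starting with $r=0$ and $r'=1$ at a point to the left of the window. This solution has no later zero. Indeed, its restriction between consecutive zeros would satisfy $\mathcal H(r)+\int r^2d\nu=0$. There would then be no site between these zeros, and $r$ would be affine there, which is impossible.

*The variation of $r$.* Let $\chi=\min(\sqrt D,\,D\sqrt{2/T})$ and $E=\{D\ge T/2\}$. Then
$$\int\chi'^2=2+\tfrac12\log Y,\qquad \int_E\chi^{-2}=2\log Y.$$
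Integration by parts and (9) give
$$\int\chi^2\big[(\log(\chi/r))'\big]^2=\mathcal H(\chi)+\int\chi^2d\nu\le\log Y+C.$$
By Cauchy–Schwarz, the oscillation of $\log r$ on $E$ is at most
$$\sqrt{2\log Y\,(\log Y+C)}+\tfrac12\log Y\le2\log Y+C.$$
We can therefore normalize $r$ so that $1/H\le r\le1$ on $E$, where $H=CY^2\ge Y$.

*A family of deformations.* Use the coordinate $\zeta=\int r^{-2}d\tau$, measured from the left end of $E$. Its value at the right end is $\zeta_*\le H^3T$. At each site $k$ in $J$, both $\zeta_k$ and $\zeta_*-\zeta_k$ are at least $T/2$. Put
$$w=\min\Big(\frac{\varepsilon M}{4H},\ \frac1{2H^3T}\Big).$$

For $\bar\zeta\in[0,\zeta_n]$, let $v$ be the continuous piecewise affine function of $\zeta$ defined as follows. It vanishes outside $(\bar\zeta,\zeta_*)$. Inside, its only breaks are at the sites $k>n$ in $J$, where its slope drops by $wd_k/M$. Then $0\le v\le w\zeta_*\le1/2$, and its initial slope is
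$$\sum_k\frac{wd_k}M\,\frac{\zeta_*-\zeta_k}{\zeta_*-\bar\zeta}\ \ge\ \sigma_*:=\frac w{2H^3}.$$
Multiplying $v$ by a factor at most 1, we can give it any initial slope $\sigma\in(0,\sigma_*]$.

Put $u=rv$, so that $u''-u(\beta+\nu)=r^{-1}(r^2v')'$. The function $u$ is convex between sites. Hence $\mathcal Du_k$, computed from its values at the sites, is at least the jump of $u'$ at $\tau_k$. It follows that
$$\mathcal Du_k-(\beta_k+\nu_k)u_k\ge
\begin{cases}0,&k\le n,\\-\varepsilon d_k/4,&k>n.\end{cases}$$
Now put $s_k=-u_k/(1-u_k)\in[-1,0]$. This is a concave function of $u_k$, so (8) gives
$$P_k(s_k)-\mathcal Ds_k\ge(1-s_k)^2\big[\mathcal Du_k-(\beta_k+\nu_k)u_k\big].$$
Since $(1-s_k)^2\le4$, (7) shows that $y=x+sd$ supplies a point of $S_n$.

*The area of the family.* For $k=n,n+1$ we have $u_k=r_k\sigma(\zeta_k-\bar\zeta)$. The map $(\sigma,\bar\zeta)\mapsto(u_n,u_{n+1})$ is injective. Because $r$ is affine on each edge, its Jacobian has modulus
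$$\sigma r_nr_{n+1}(\zeta_{n+1}-\zeta_n)=\frac\sigma{d_nd_{n+1}}.$$
Also $|\partial y_k/\partial u_k|\ge d_k$. Therefore $|S_n|\ge\sigma_*^2\zeta_n/2\ge\sigma_*^2T/4$, which is the stated bound. ∎

**The choice of scales.** From now on $\varepsilon$ is small in terms of $\Lambda$. Put
$$K=\varepsilon^{-1/3000},\quad m=K\varepsilon^{1/3},\quad Q=(\varepsilon K)^{-1/2},\quad L+1=\lfloor Qm/2\rfloor,\quad \ell=\log(1/\varepsilon).$$
Then $L\le Q$, and $\varepsilon^2L^3$ is comparable to $K^{3/2}\varepsilon^{3/2}$.

A *rise* is an interval $[\omega',\omega]\subset(0,1)$ with rational ends and $F_d(\omega)-F_d(\omega')>3\varepsilon$. It is *regular* if there are integers $a,b$ with
$$b\ge L,\qquad a/b<\omega',\qquad b\omega-a\le1/Q.$$
For a regular rise, fix such a pair. Let $S$ be the image of $\bigcup_nS_n$ in the cylinder $\mathbb R^2/\mathbb Z(1,1)$.

**Lemma 6.** *Every regular rise has $|S|\ge c\,\varepsilon K\ell^{-4}$.*

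*Proof.* At least half of the $q$ windows with $L+1$ sites and $0\le A<q$ have mass at most $m$. We claim that each such window $I$ satisfies
$$\sum_{\tau_n\in I}|S_n|\ge c\,\varepsilon^2L^4\ell^{-4}.\tag{13}$$

With a small constant $c_1$ to be chosen, put
$$T_1=\frac1{\Lambda m^4},\qquad m_0=\frac{c_1\varepsilon^2}{m^5}=c_1K^{-5}\varepsilon^{1/3},\qquad T_2=\frac1{C_0\Lambda m_0^3m}.$$
Then $T_1\le T_2$ and $\nu(I)\le1/T_1$. Call a site *small* if $d_n\le m_0$, and *big* otherwise. The small sites of $I$ have total $\nu$-mass at most $1/(C_0T_2)$, and they satisfy the hypothesis of Lemma 4.

The *core* of $I$ consists of the points at distance at least $T_1$ from both ends. Cut $I$ into four open intervals, some possibly empty:

* two end intervals of length at most $T_1$;
* the part of the core to the right of its last big site, or the whole core if it has none;
* the part of the core to the left of its last big site.

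One of them contains at least $L/5$ sites.

*Suppose it is one of the first three.* Edge lengths lie between 1 and $\varepsilon^{-2}$, so all but four of its sites lie in $O(\ell)$ pieces. Some piece $J$, of length $T$, thus contains at least $cL/\ell$ sites.

Apply Lemma 5 to $J$ with its $T/2$-neighbourhood, so that $Y=4$. The hypothesis on $\nu$ follows from $T\nu(I)\le1$ in an end interval, and from Lemma 4 in the third interval. For $n$ among the first half of the sites of $J$, (10) gives $M^2T\ge c(L/\ell)^3$.

In an end interval, $1/T\ge m^4\ge\varepsilon^2L^3$. In the third interval, Lemma 4 gives $1/T\ge c\varepsilon^2M^2T$. In both cases $|S_n|\ge c\varepsilon^2(L/\ell)^3$ at $cL/\ell$ sites, which proves (13).

*Suppose it is the fourth.* Take a site $n$ in it, and let $k>n$ be the next big site. This site lies in the core. We show that $\tau_k-\tau_n\le CT_2$.

By (5), an edge touching a big site has length at most $C/m_0^2\le T_2$. The small sites among $n,\dots,k-1$ form a single run. If this run had length at least $C_0T_2$, then (5) and Lemma 3 at $t=\tau_{k-1}$ would give
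$$\frac{\varepsilon m_0}{2+\Lambda}\le\varepsilon d_{k-1}\le\frac5{\sqrt{T_1T_2}}=5\Lambda\sqrt{C_0c_1}\;\varepsilon m_0.$$
We fix $c_1$ small enough to make this impossible. The bound on $\tau_k-\tau_n$ follows.

Now apply Lemma 5 with $J=[\tau_n,\tau_k]$ and $T=T_1$. All sites in the interior of $J$ are small, so
$$\int D\,d\nu\le T_1\nu(I)+CT_2\,\nu((\tau_n,\tau_k))\le C.$$
Here $Y\le CT_2/T_1\le CK^{18}$ and $M\ge m_0$. Also $\varepsilon^2m_0^2T_1\ge cK^{-14}\varepsilon^{4/3}$ and $1/T_1\ge\varepsilon^{4/3}$. Therefore
$$|S_n|\ge cK^{-446}\varepsilon^{4/3}=cK^{54}\varepsilon^{3/2}\ge c\,\varepsilon^2L^3.$$
This holds at $L/5$ or more sites, and proves (13) again.

Summing (13) over the windows gives
$$\sum_{n\bmod q}|S_n|\ge c\,q\,\varepsilon^2L^3\ell^{-4}.$$
The points $x_n+j$ are ordered like the numbers $n\omega+j$. Hence the intervals $(x_{n-b}+a,x_n]$, for $n$ modulo $q$, cover the circle exactly $q\delta$ times. By (12), the sets $S_n$ cover $S$ at most $q\delta\le q/Q$ times. Thus
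$$|S|\ge cQ\varepsilon^2L^3\ell^{-4}\ge c\,\varepsilon K\ell^{-4}.\qquad∎$$

**Lemma 7.** *A family of disjoint rises contains at most $CQ^2\ell$ that are not regular.*

*Proof.* Given a rise, start from $0/1,1/1$ and subdivide by mediants until a mediant falls in it. This gives Farey neighbours $a/b<\omega'<\omega<a'/b'$ whose mediant lies in $[\omega',\omega]$. The pair $(b,b')$ determines these fractions, so it occurs for at most one rise of the family. Note that $b\omega-a<1/b'$.

*Case $b'\ge Q$.* The pair $(ja,jb)$ with $j=\lceil L/b\rceil$ makes the rise regular, unless $b<L$ and $b'<2LQ/b$. There are at most $CLQ\ell\le CQ^2\ell$ such pairs $(b,b')$.

*Case $b'<Q$ and $b<2Q$.* There are at most $2Q^2$ pairs.

*Case $b'<Q$ and $b\ge2Q$.* If the rise is not regular, then $b\omega-a>1/Q$. Put $\Delta(\xi)=a'-b'\xi$. We have $b\Delta(\omega)=1-b'(b\omega-a)$. Since $\omega'$ is at most the mediant, $\Delta(\omega')\ge1/(b+b')$. Therefore
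$$\frac{\Delta(\omega)}{\Delta(\omega')}\le\Big(1-\frac{b'}Q\Big)\Big(1+\frac{b'}b\Big)\le e^{-b'/(2Q)}.\tag{14}$$

By Lemma 2, the circle map $G(\xi)=h(\xi+\varepsilon)$ has rotation number at most $\omega<a'/b'$. Hence $h^{b'}(\xi+\varepsilon)\le G^{b'}(\xi)<\xi+a'$ for all $\xi$, which gives $\Delta(\omega')\ge\varepsilon$. Also $\Delta(\omega')\le1$.

By (14), at most $1+2Q\ell/b'$ disjoint rises of this kind share the fraction $a'/b'$. Summing over $1\le a'\le b'<Q$ gives at most $CQ^2\ell$. ∎

**Proof of Theorem 1.** We first show that disjoint regular rises have disjoint sets $S$. Let the rises be $[\omega_1',\omega_1]$ and $[\omega_2',\omega_2]$, with $\omega_1<\omega_2'$. Write $F_i$, $g_i$, $h_i$ for their forces and circle maps.

Suppose the two sets meet. After translations, there are configurations $y^{(1)}$ and $y^{(2)}$ with the same pair $(y_0,y_1)$. Each $y^{(i)}$ has spacing $\omega_i$ at both ends and satisfies $R(y^{(i)})\ge F_i-\varepsilon$. By (12),
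$$h_2(y_0)<y_1\le g_1(y_0).$$

If $F_2-\varepsilon\ge F_1$, the one-way rule for $g_1$ applies to $y^{(2)}$. Its spacing at $+\infty$ is then at most $\omega_1$, a contradiction.

Otherwise $F_1-\varepsilon>F_2-2\varepsilon>F_d(\omega_2')$, and the one-way rule for $h_2$ applies to $y^{(1)}$. Read backwards, it gives $y^{(1)}_{n+1}>h_2(y^{(1)}_n)$ for all $n\le0$. The spacing of $y^{(1)}$ at $-\infty$ is then at least $\omega_2'$, again a contradiction.

All the sets $S$ lie in the band $-2\le y_1-y_0\le3$ of the cylinder, which has area 5. By Lemmas 6 and 7, the number of disjoint rises is therefore at most
$$\frac{C\ell^4}{\varepsilon K}+CQ^2\ell\le C\ell^4\varepsilon^{-1+1/3000}.$$

By (B), irrational endpoints can be moved slightly inward to rational ones. At most two disjoint intervals touch $0$ or $1$. Decreases of $F_d$ are counted through the symmetry $\omega\mapsto1-\omega$. So the same bound holds for $N(3\varepsilon)$, which proves (1) for small $\varepsilon$. The remaining values follow because $N$ is nonincreasing and vanishes for $\varepsilon\ge\Lambda$.

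*(a)* A partition of $[0,1]$ has at most $2N(\varepsilon)$ increments of $F_d$ larger than $\varepsilon$ in modulus. Summing over dyadic $\varepsilon$ gives, for each $\kappa>\gamma$,
$$\sum_i|F_d(\omega_{i+1})-F_d(\omega_i)|^\kappa\le C_\kappa,\tag{15}$$
uniformly over partitions. Taking $\kappa=1$ gives bounded variation. Inequality (15) also gives the summability of the $\kappa$-th powers of the jumps. By (B), the jumps occur only at rationals.

Fix $\kappa\in(\gamma,1)$. By subadditivity of $\xi^\kappa$, the jump part of $F_d$ satisfies a bound of the form (15). So does the continuous remainder $\Phi$. Hence
$$\sum_i|\Phi(\omega_{i+1})-\Phi(\omega_i)|\le C_\kappa\max_i|\Phi(\omega_{i+1})-\Phi(\omega_i)|^{1-\kappa}.$$
The right side tends to zero under refinement, so $\Phi$ is constant.

*(b)* Take values of $F_d$ that differ pairwise by more than $\varepsilon$, and order them by their spacings in $[0,1]$. The same count of increments shows that there are at most $2N(\varepsilon)+1$ of them. With (1), this gives the dimension bound.

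*(c)* Let $\eta=\operatorname{dist}(F,\Sigma)>0$. The thresholds of a pinned spacing and an unpinned spacing differ by at least $2\eta$. There are thus at most $2N(\eta)$ alternations, and the pinned set is a finite union of intervals. It is closed by upper semicontinuity. Its endpoints in $(0,1)$ are discontinuities of $F_d$, so they are rational. It does not change when $F$ moves by less than $\eta$. ∎

## III. Conclusion

The hierarchy illustrated in Ref. [2] at a few concentrations is complete in the infinite chain. The thresholds of any two incommensurate chains differ by an absolutely convergent sum of jumps at the rational spacings between them. At a typical fixed tilt, only finitely many of these rationals separate pinning from sliding in each period of the spacing. Both statements hold for the sinusoidal substrate at every coupling, including the range where pinned and freely sliding incommensurate states coexist.

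The results have limits. They do not order the individual thresholds by denominator. The proof uses harmonic springs and four derivatives of the potential, so it does not cover the slack strings or the solid friction of the laboratory apparatus. The exponent $\gamma$ has not been optimized, since only $\gamma<1$ is needed for completeness. We do not know its best value, or whether $9/5$ is optimal in Theorem 2.
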